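# A short proof of the membership and conjugacy dichotomies for finite inverse semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer, Stober, Thumm and Weiß classified the complexity of membership and conjugacy for every variety of finite inverse semigroups, both for partial bijections and for Cayley tables. We give a short, elementary proof of both dichotomies. The main observation is that, in a strict inverse semigroup, whether a word is defined on a given set depends only on its first letter and its pairs of consecutive letters. One telescoping product then reduces membership to permutation groups.

## 1. Introduction

All semigroups are finite, and $\bar u$ denotes the inverse of $u$. A *variety* is a class of inverse semigroups closed under finite direct products, inverse subsemigroups and homomorphic images.

An inverse semigroup is *Clifford* if $z\bar z=\bar zz$ for all $z$. It is *strict* if this equation holds for all $z$ of the form $\bar vuv$. These identities define the varieties $\mathbf{Cl}$ and $\mathbf{SIS}$ [FSTW, §2.3].

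Fix a variety $\mathbf V$. The input consists of an inverse semigroup $S$, a list $\Sigma\subseteq S$, and elements $s,t\in S$. The inverse subsemigroup $U=\langle\Sigma\rangle$ is promised to lie in $\mathbf V$. Nothing is promised about $S$, $s$ or $t$. Write $U^1=U\cup\{1\}$.

- **Membership:** is $t\in U$?
- **Conjugacy:** does some $u\in U^1$ *conjugate $s$ to $t$*, meaning $\bar usu=t$ and $ut\bar u=s$?

In the *Cayley table model*, $S$ is given by its multiplication table. In the *partial bijection model*, $S$ is the monoid $I(\Omega)$ of all partial bijections of a finite set $\Omega$, and elements are given by their lists of images.

**Theorem A (Cayley tables).** *If $\mathbf V\subseteq\mathbf{Cl}$, both problems are in NPOLYLOGTIME and in L. Otherwise both are L-complete under $\mathrm{AC}^0$ many-one reductions.*

**Theorem B (partial bijections).** *If $\mathbf V\subseteq\mathbf{SIS}$, membership is in NC and conjugacy is in NP. Otherwise both are PSPACE-complete.*

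Here NPOLYLOGTIME is nondeterministic polylogarithmic time with random access to the input.

### Previous work

Both theorems are due to Fleischer, Stober, Thumm and Weiß [FSTW], whose proof is the only one I know. PSPACE-completeness without a restriction on the variety was known earlier [BMMW, BM, J, MRT]. The NPOLYLOGTIME bound for Clifford membership is Fleischer's [F], and has since been extended to other classes of semigroups [STW].

### What is new

The contribution is a simpler proof. It replaces the three main arguments of [FSTW] and uses neither Green's relations nor the lattice of varieties.

1. **The NC and NP bounds (§3).** The original proof takes twelve lemmas. It develops Munn graphs and their bases, identifies $\mathcal D$- and $\mathcal H$-classes, and separately computes least idempotents above a given one. Here one short lemma on domains is applied three times, using a graph whose vertices are the generators.
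2. **PSPACE-hardness (§4.1).** The original proof relies on the hardness of nondeterministic constraint logic [HD] and passes from conjugacy to membership by a further reduction. Here a deterministic Turing machine is encoded directly, and one construction serves both problems.
3. **Membership in L (§5.1).** An adaptive greedy descent through $\mathcal R$-classes is replaced by two reachability conditions.

The plan of reducing to permutation groups through Schreier-type generators is shared with [FSTW]. The short arguments in §4.2, §5.2 and the last paragraph of §5.1 are known, and are included to make the proof complete. Section 6 also derives the refinements of Theorem B listed in [FSTW, §1.1].

Beyond textbook facts, we use two results.

- **Babai–Luks–Seress [BLS].** Membership in a permutation group given by generators is in NC.
- **Reingold [R].** In logarithmic space one can decide whether two vertices of an undirected graph are connected, and output a path if they are.

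Neither can be avoided. The first is a special case of Theorem B, and Theorem A implies that undirected connectivity is in L (see §4.2).

## 2. Conventions and two lemmas

Maps act on the right. We write $1_X$ for the identity map of $X$ and $u|_X=1_Xu$. Thus $u\bar u=1_{\operatorname{dom}u}$, and $z\bar z=\bar zz$ says that $\operatorname{dom}z=\operatorname{ran}z$. A map is *defined on $X$* if it is defined at every point of $X$. It *carries $X$ to $Y$* if moreover $Xu=Y$.

By the Wagner–Preston theorem [La], $S$ embeds in $I(S)$ by the rule

$$x\cdot u=xu,\qquad\text{defined exactly when } xu\bar u=x. \tag{1}$$

So we may always regard $S$ as a subsemigroup of some $I(\Omega)$, with $1=1_\Omega$.

We close $\Sigma$ under inverses. A *word* is a possibly empty product of letters from $\Sigma$, so the words represent the elements of $U^1$. The *orbits* are the sets $xU^1$. They are the components of the undirected graph on $\Omega$ with edges $\{x,xa\}$, $a\in\Sigma$.

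We have $1_\Omega\in U$ if and only if some letter is defined everywhere. It therefore suffices to decide membership in $U^1$.

Put $\operatorname{supp}s=\operatorname{dom}s\cup\operatorname{ran}s$, and view maps as sets of pairs. Conjugation is a renaming of points:

$$u\text{ conjugates }s\text{ to }t\iff u\text{ is defined on }\operatorname{supp}s\text{ and }t=\{(xu,yu):(x,y)\in s\}. \tag{2}$$

Indeed, given $t=\bar usu$, the second conjugacy equation reads $u\bar u\,s\,u\bar u=s$, which says that $\operatorname{supp}s\subseteq\operatorname{dom}u$. In particular, $u$ conjugates $1_X$ to $1_Y$ exactly when it carries $X$ to $Y$.

The Brandt semigroup $B_2$ consists of the five partial bijections of $\{0,1\}$ defined on at most one point. It is generated, as an inverse semigroup, by the map $0\mapsto1$. Adding the identity gives $B_2^1$. The following fact is classical (see [HJ]).

**Lemma 1.** *If $\mathbf V\not\subseteq\mathbf{Cl}$, then $B_2\in\mathbf V$. If $\mathbf V\not\subseteq\mathbf{SIS}$, then $B_2^1\in\mathbf V$.*

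*Proof.* In both cases some member of $\mathbf V$ contains a map $z$ with $\operatorname{dom}z\ne\operatorname{ran}z$. These sets have equal size, so there is $x\in\operatorname{dom}z\setminus\operatorname{ran}z$. By injectivity the sequence $x,xz,xz^2,\dots$ never repeats. It therefore ends at some $y=xz^k\notin\operatorname{dom}z$, with $k\ge1$.

The map $b=z^k$ sends $x$ to $y$ and is undefined at $y$. Its inverse sends $y$ to $x$ and is undefined at $x$. Hence restriction to $\{x,y\}$ is a homomorphism from $\langle b\rangle$ onto a copy of $B_2$.

In the second case we may take $z=\bar vuv$. Then $\bar vv$ fixes $x$ and $y$, so restriction maps $\langle b,\bar vv\rangle$ onto a copy of $B_2^1$. ∎

Call two points *twins* if they lie in the same orbit and in the domain of one element of $U$. A common range serves equally well, since $\operatorname{ran}u=\operatorname{dom}\bar u$. The next lemma is equivalent to the orbit lemma of [FSTW, §5.1]. We read it directly off the defining identity.

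**Lemma 2.** *Let $U$ be strict and let $x,y$ be twins. Then every $w\in U$ defined at $x$ is defined at $y$.*

*Proof.* Let $y=xu$ with $u\in U^1$, and let $x,y\in\operatorname{dom}v$ with $v\in U$. Put $e=v\bar v=\bar e$. The map $z=e(w\bar wu)e$ sends $x$ to $y$. By strictness, $y\in\operatorname{ran}z=\operatorname{dom}z\subseteq\operatorname{dom}w$. ∎

## 3. Upper bounds for partial bijections

Both problems are always in NPSPACE = PSPACE: guess a word letter by letter, storing only its current value.

Now let $U$ be strict, and fix any set $X\subseteq\Omega$. Define a directed graph on $\Sigma\cup\{*\}$ with the following edges, for $a,b\in\Sigma$:

- $*\to b$ if $b$ is defined on $X$;
- $a\to b$ if $\operatorname{ran}a\cap\operatorname{dom}b$ meets every orbit that meets $X$.

**Lemma 3.** *A word $a_1\cdots a_n$ is defined on $X$ if and only if $*\to a_1\to\dots\to a_n$ is a walk.*

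*Proof.* This is clear for $n\le1$. Let $w$ be a word defined on $X$ and ending in $a$. If $wb$ is defined on $X$, the points $xw$ with $x\in X$ show that $a\to b$. Conversely, suppose $a\to b$. Each such point $xw$ lies in $\operatorname{ran}a$, so it has a twin in $\operatorname{ran}a\cap\operatorname{dom}b$. By Lemma 2, $b$ is defined at $xw$. Induction finishes the proof. ∎

Delete the vertices not reachable from $*$. For each remaining vertex $a$, choose a shortest walk from $*$ to $a$, and let $p_a$ be the word it spells. In particular $p_*=1$. As in Schreier's lemma, put

$$g_{ab}=p_a\,b\,\bar p_b\qquad\text{for each edge }a\to b .$$

Let $D$ be the set of points at which all the maps $g_{ab}$ and $\bar g_{ab}$ are defined. Every $p_b$ is defined on $D$, since $\bar g_{ab}$ begins with $p_b$.

**Proposition 4.** *We have $X\subseteq D$. The maps $g_{ab}|_D$ generate a group $G\subseteq U^1$ of permutations of $D$. If $u\in U^1$ is defined on $X$, then $u|_D\in Gp_a$ for some vertex $a$.*

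*Proof.* Let $x\in X$ and $a\to b$. By Lemma 3 the points $xp_ab$ and $xp_b$ exist. Both lie in $\operatorname{ran}b$, so they are twins. The map $\bar p_b$ is defined at the second point, hence at the first. The map $\overline{p_ab}$ is defined at the first point, hence at the second. So $g_{ab}$ and $\bar g_{ab}$ are defined at $x$. This proves $X\subseteq D$.

Next let $x\in D$. The points $x$ and $xg_{ab}$ both lie in $\operatorname{dom}\bar g_{ab}$, so they are twins, and hence $xg_{ab}\in D$. Thus $g_{ab}$ permutes $D$. Also $1_D$ is the product of all the maps $g_{ab}\bar g_{ab}$ and $\bar g_{ab}g_{ab}$, so $G\subseteq U^1$.

Finally let $u=a_1\cdots a_n$ be defined on $X$, and put $a_0=*$. By Lemma 3 we can form the product

$$g_{a_0a_1}\cdots g_{a_{n-1}a_n}\,p_{a_n}=a_1(\bar p_{a_1}p_{a_1})\,a_2(\bar p_{a_2}p_{a_2})\cdots a_n(\bar p_{a_n}p_{a_n}).$$

The right side is a restriction of $u$. The left side is defined on $D$, and its restriction to $D$ lies in $Gp_{a_n}$. Hence $u|_D\in Gp_{a_n}$. ∎

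**Membership is in NC.** Take $X=\operatorname{dom}t$. Then $t|_D=t$, so Proposition 4 gives

$$t\in U^1\iff t\in Gp_a\text{ for some vertex }a. \tag{3}$$

Connected components, shortest paths and iterated products of partial maps are computable in NC. Hence so are the graph, the $p_a$, the $g_{ab}$ and $D$.

Since $p_a$ is defined on $D$, we have $t\in Gp_a$ exactly when $t\bar p_ap_a=t$ and $t\bar p_a$ is a permutation of $D$ belonging to $G$. Test this for all $a$ in parallel, using [BLS].

**Conjugacy is in NP.** Guess $u\in I(\Omega)$, check the two equations, and test $u\in U^1$ by the algorithm above.

## 4. Lower bounds

### 4.1 PSPACE-hardness when $\mathbf V\not\subseteq\mathbf{SIS}$

Fix a deterministic one-tape machine deciding a PSPACE-complete language in polynomial space. We may assume that it moves its head at every step, and that it accepts by erasing the tape and halting on the first cell in a designated state. For a given input, let $c$ and $c'$ be the initial and accepting configurations.

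Encode each cell by a fixed number of bits, recording its symbol and either the current state or the absence of the head. Configurations become strings in $\{0,1\}^m$, with $m$ polynomial. Each step rewrites two adjacent cells. So the machine is described by polynomially many rules $(W,\alpha,\beta)$, meaning "if the bits in positions $W$ read $\alpha$, replace them by $\beta$". Both $\alpha$ and $\beta$ encode two cells with exactly one head. Thus rules and reversed rules take configurations to configurations.

*The machine accepts if and only if rules and reversed rules can turn $c$ into $c'$.* Indeed, the set of configurations whose computation reaches $c'$ is closed under predecessors. It is also closed under successors, because the machine is deterministic and halts at $c'$. This is the symmetrization argument of [LP].

Let $\Omega=\{1,\dots,m\}\times\{0,1\}$, and represent a string $d$ by the set $X_d=\{(i,d_i):1\le i\le m\}$. For each rule $(W,\alpha,\beta)$ take the generator

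$$(i,\alpha_i)\mapsto(i,\beta_i)\quad(i\in W),\qquad (i,j)\mapsto(i,j)\quad(i\notin W,\ j\in\{0,1\}),$$

undefined elsewhere. It is defined on $X_d$ exactly when the rule applies to $d$, and it then carries $X_d$ to the set representing the result. Its inverse does the same for the reversed rule. Add the generator $1_{X_c}$, which changes no configuration. Then the machine accepts if and only if some word carries $X_c$ to $X_{c'}$.

Every generator acts on each column $\{i\}\times\{0,1\}$ as an element of $B_2^1$. So $U$ embeds in $(B_2^1)^m$, and $U\in\mathbf V$ by Lemma 1.

For conjugacy, (2) shows that the machine accepts if and only if some word conjugates $1_{X_c}$ to $1_{X_{c'}}$.

For membership, let $t\colon X_c\to X_{c'}$ be the bijection $(i,c_i)\mapsto(i,c'_i)$. If a word $u$ carries $X_c$ to $X_{c'}$, then $t=1_{X_c}u\in U$, because $u$ preserves columns. Conversely, any word for $t$ carries $X_c$ to $X_{c'}$. So the machine accepts if and only if $t\in U$.

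Both reductions run in polynomial time. **This proves Theorem B.** ∎

### 4.2 L-hardness when $\mathbf V\not\subseteq\mathbf{Cl}$

Undirected connectivity is L-hard under $\mathrm{AC}^0$ reductions: apply the symmetrization argument to the configuration graph of a logspace machine (see also [CM]). We reduce from it as in [FSTW].

Take a graph with two marked vertices $v,v'$. After adding isolated vertices, its vertex set is $\{0,1\}^m$. Let $S$ consist of the empty map and all one-point maps $i\mapsto j$ on this set. This is the image of $B_2^m$ acting coordinatewise, so $S\in\mathbf V$ by Lemma 1. The product $(i\mapsto j)(k\mapsto l)$ is $i\mapsto l$ if $j=k$, and empty otherwise. Hence the Cayley table is computable in $\mathrm{AC}^0$.

Take as generators $1_{\{v\}}$ and the maps $i\mapsto j$ for all edges $ij$. Some word sends $v$ to $v'$ exactly when these vertices are connected. As in §4.1, this is equivalent both to $(v\mapsto v')\in U$ and to conjugacy of $1_{\{v\}}$ and $1_{\{v'\}}$.

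## 5. Upper bounds for Cayley tables

### 5.1 Both problems are always in L

Use the action (1) on $\Omega=S$, which is computable in logspace. Put $e=t\bar t$, so that $e\cdot t=t$.

The single point $e$ controls all of $\operatorname{dom}t=\{x:xe=x\}$. If a word $w$ is defined at $e$ and $x\in\operatorname{dom}t$, then $xw\bar w=xew\bar w=xe=x$. So $w$ is defined at $x$, and $x\cdot w=x(e\cdot w)$.

**Lemma 5.** *We have $t\in U^1$ if and only if*

1. *some word $u$ sends the point $e$ to the point $t$; and*
2. *for each point $y\notin\operatorname{dom}t$, some word $w_y$ is defined at $e$ but not at $y$.*

*Proof.* If $t\in U^1$, a word for $t$ satisfies both conditions. Conversely, by the preceding paragraph, $u$ extends the map $t$, and $\prod_y w_y\bar w_y$ is the identity on exactly $\operatorname{dom}t$. Hence $t=\bigl(\prod_y w_y\bar w_y\bigr)u\in U^1$. ∎

Condition 1 says that $e$ and $t$ lie in one orbit (compare Stephen's Schützenberger automata [St]).

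For condition 2, form the undirected graph on $\Omega^2$ joining $(x,y)$ to $(x\cdot a,y\cdot a)$ whenever a letter $a$ is defined at both points. Consider the first letter at which a word fails on $y$. This shows that $w_y$ exists exactly when $(e,y)$ is connected to a pair $(x',y')$ such that some letter is defined at $x'$ but not at $y'$. By [R], both conditions can be tested in logspace.

For conjugacy, join two elements of $S$ if some letter conjugates one to the other. By (2), a word conjugates $s$ to $t$ exactly when its letters do so in successive steps. So conjugacy is connectivity in this undirected graph, and is in L.

### 5.2 Clifford semigroups

A *straight-line program* is a sequence in which each term is a generator, the inverse of an earlier term, or the product of two earlier terms. The following lemma and its argument are Fleischer's [F]. The last paragraph of the proof is the doubling argument of Babai and Szemerédi [BS].

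**Lemma 6.** *If $U$ is Clifford, every $t\in U$ occurs in a straight-line program of length $O(\log^2(|U|+1))$.*

*Proof.* For $u,v\in U$, the map $u$ permutes its domain, and $\operatorname{dom}(uv)=\operatorname{ran}(uv)$ lies in $\operatorname{dom}u\cap\operatorname{dom}v$. Its size is $|\operatorname{ran}u\cap\operatorname{dom}v|$, so in fact $\operatorname{dom}(uv)=\operatorname{dom}u\cap\operatorname{dom}v$.

Write $t=a_1\cdots a_n$ and $e_i=a_i\bar a_i$. Then $e=t\bar t$ equals $\prod_i e_i$. Choose a minimal nonempty set $I$ with $e=\prod_{i\in I}e_i$. Distinct nonempty subsets of $I$ have distinct products, since otherwise an index lying in just one of them could be dropped from $I$. Thus $2^{|I|}-1\le|U|$, and $e$ is computed in logarithmically many steps.

The maps $ea_i$ permute $\operatorname{dom}t$. They generate a group $H\subseteq U$ containing $t=\prod_i ea_i$. Starting with $j=0$, suppose we have computed $h_1,\dots,h_j\in H$ such that
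$$K=\{eh_1^{\varepsilon_1}\cdots h_j^{\varepsilon_j}:\varepsilon_i\in\{0,1\}\}$$
has $2^j$ elements. If $K^{-1}K\ne H$, some element $h_{j+1}\in K^{-1}K\,ea_i$ lies outside $K^{-1}K$. It costs $O(j+1)$ further steps, and $K\cap Kh_{j+1}=\emptyset$, so $K$ doubles. After at most $\log_2|H|$ rounds we have $t\in K^{-1}K$, which gives the bound. ∎

For membership, guess such a program for $t$, including how each term is obtained. Each step is verified by a constant number of lookups in the input, since $y=\bar x$ means $xyx=x$ and $yxy=y$. For conjugacy, accept if $s=t$; otherwise guess a program for a conjugator and check the two equations. Both algorithms run in NPOLYLOGTIME.

Together with §4.2 and §5.1, **this proves Theorem A.** ∎

## 6. The refinements of Theorem B

This section is not needed for Theorems A and B. It recovers the finer statements of [FSTW, §1.1] for partial bijections. Let $\mathbf{Sl}$ be the variety of semilattices and $\mathbf{BS}$ the variety generated by $B_2$.

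**If $\mathbf V\subseteq\mathbf{Sl}$, both problems are in $\mathrm{AC}^0$.** All generators are partial identities. So $t\in U$ exactly when some generator extends $t$ and $t$ is the intersection of all generators that do. By (2), conjugacy is equality.

**If $\mathbf V\not\subseteq\mathbf{Sl}$, both problems are L-hard.** If $\mathbf V\not\subseteq\mathbf{Cl}$, use the maps of §4.2. Otherwise a non-idempotent element generates a cyclic group $\mathbb Z_q\in\mathbf V$ with $q\ge2$.

Given a graph with vertex set $N$, let $\mathbb Z_q^N$ act on $N\times\mathbb Z_q$ by translations, and let $\delta_i$ be the unit vectors. Take as generators $0$ and $\delta_i-\delta_j$ for all edges $ij$. Then $t=\delta_v-\delta_{v'}$ lies in $U$ exactly when $v$ and $v'$ are connected. For $X=N\times\{0\}$, the only translation carrying $X$ to $Xt$ is $t$. So $t\in U$ is also equivalent to conjugacy of $1_X$ and $1_{Xt}$.

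**If $\mathbf V=\mathbf{BS}$, both problems are in L.** In the graph of §3, any edge $a\to b$ between letters is reversed by the walk $b\to\bar b\to\bar a\to a$. Proposition 4 does not need the chosen walks to be shortest. By [R], the whole construction can therefore be carried out in logspace.

The semigroup $B_2$ is strict and satisfies $z^3=z^2$, so the same holds for $U$, and $G$ is trivial. Thus (3) decides membership in logspace. For conjugacy take $X=\operatorname{supp}s$. By (2) and Proposition 4, if any word conjugates $s$ to $t$, then one of the $p_a$ does, and we can try them all.
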